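\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\B{\mathcal B}
\def\S{\Sigma}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Ultra-discrete independence preserving maps]{Independence preserving laws of the\\ ultra-discrete quadrirational Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quadrirational Yang--Baxter maps $H_I^+$, $H_{II}^+$ and $H_{III}$ have piecewise linear, or ultra-discrete, limits. The lowest of them is the local rule of the ultra-discrete KdV equation and of the box-ball system. Each limit sends certain independent pairs of random variables to independent pairs, but converse results were known only for special maps, mostly under regularity conditions.

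We find all such pairs for the whole hierarchy, assuming only that the variables are not constant. Unless the map acts trivially on their support, the laws are piecewise exponential, possibly truncated, with respect to Lebesgue measure or to counting measure on a lattice. In the box-ball case a parity factor may appear. This solves a problem of Croydon and Sasada. The proof carries the Laplace-type transforms of Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski over to zero temperature, where they become transforms on a semigroup having indicator functions among its characters.
\end{abstract}

\maketitle

\section{Preliminaries}

A map of the plane is called independence preserving (IP) if it sends some pair $(X,Y)$ of independent non-Dirac random variables to a pair $(U,V)$ which is again independent. One then wants to know all such pairs. For $(\min\{x,y\},x-y)$ the answer, due to Ferguson and Crawford \cite{Fer,Cra}, consists of exponential and geometric laws. The question has returned with the study of integrable lattice dynamics, whose product invariant measures come from the IP property of the local rule \cite{CS1}.

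Sasada and Uozumi \cite{SU} proved that the subtraction-free quadrirational Yang--Baxter maps $H_{III}$, $H_{II}^+$ and $H_I^+$ are IP. The corresponding laws were characterized in \cite{LW}, \cite{KW} and \cite{KLPW}, respectively; see \cite{Gyo} for a geometric approach to smooth maps. The other two maps are limits of $H_I^+$, which acts on $(0,\infty)^2$ by
\begin{equation}\label{HI}
(x,y)\mapsto\left(\tfrac y\alpha\,\tfrac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\ \tfrac x\beta\,\tfrac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right).
\end{equation}

Replacing $(+,\times)$ by $(\min,+)$ gives the ultra-discrete hierarchy. Kondo, Nakajima and Sasada \cite{KNS} showed that its maps are IP for certain piecewise exponential densities. The converse is harder to formulate, since discrete laws enter, as was anticipated in \cite{SU}. For the ultra-discrete KdV map, Croydon and Sasada \cite{CS1} found continuous and discrete solutions, proved a converse under extra conditions, and asked for a complete characterization \cite[Section 8]{CS1}. In \cite{CS2} they left open the same question for a map behind the zero-temperature beta polymers. Bao and Noack \cite{BN} treated both maps for laws with regular densities. We know of no converse for the ultra-discrete $H_I^+$ and $H_{II}^+$ with general parameters. This paper answers all these questions with no regularity assumption.

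Write $w^\pm=\max\{\pm w,0\}$. Fix $J\in\R$ and $K\in(0,\infty]$ with $J<K$, and put
\[
\delta=K-J,\quad \kappa(t)=\min\{t^+,\delta\},\quad \varphi(x)=x^--(J-x)^+,\quad \psi(y)=y^+-(y-K)^+-J.
\]
Our main object is the map of $\R^2$ given by
\begin{equation}\label{F}
(u,v)=F(x,y)=\bigl(y-\kappa(x+\psi(y)),\ x+\kappa(y+\varphi(x))\bigr).
\end{equation}
For $K<\infty$ it is the ultra-discretization $H_{I,\star}^{+,-J,-K}$ of \eqref{HI}, and for $K=\infty$ it is the limit of these maps. All other values $J\ne K$ reduce to ours, see Remark \ref{wlog}. Divisibility conditions on an infinite parameter are understood to be void.

A \emph{solution} is a quadruple $(X,Y,U,V)$ in which $X,Y$ are independent and non-Dirac, $(U,V)=F(X,Y)$, and $U,V$ are independent. It is \emph{trivial} if, on the support of $(X,Y)$, the map $F$ coincides with $(y+c,x+c')$ for some constants $c,c'$, or with $(J-x,y)$. Any independent pair with such a support is of course a solution.

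To describe the other solutions, call a \emph{character} either an exponential $w\mapsto e^{-\theta w^+}$, $\theta\in\R$, or a \emph{cut-off} $w\mapsto\mathbf 1_{\{w\le c\}}$, $c\le0$. Given characters $\chi_1,\dots,\chi_4$, with $\chi_4\equiv1$ if $K=\infty$, set
\begin{equation}\label{f}
\begin{aligned}
f_X(x)&=\chi_1(x)\chi_2(x-J)\chi_3(-x)\chi_4(J-x), & f_Y(y)&=\chi_1(y)\chi_2(-y)\chi_3(y-K)\chi_4(K-y),\\
f_U(u)&=\chi_1(u)\chi_2(-u)\chi_3(u-J)\chi_4(J-u), & f_V(v)&=\chi_1(v)\chi_2(v-K)\chi_3(-v)\chi_4(K-v).
\end{aligned}
\end{equation}
We allow three patterns of cut-offs, where $c_i$ denotes the level of $\chi_i$.
\begin{itemize}
\item[(I)] There is no cut-off.
\item[(II)] There is one cut-off $\chi_i$. Either $i\in\{2,3\}$ and $c_i>-K$, or $i\in\{1,4\}$ and $c_i>J$.
\item[(III)] The cut-offs are $\chi_2$ and $\chi_3$, and $c_2+c_3>-J$.
\end{itemize}
For $W\in\{X,Y,U,V\}$ let $I_W$ be the closed interval where $f_W>0$. Choose a \emph{mesh} $h\ge0$. If $h=0$, let $m_W$ be Lebesgue measure on $I_W$. If $h>0$, let $m_W$ be counting measure on the intersection of $I_W$ with a coset of $h\Z$. This coset is required to contain the finite endpoints of $I_W$ and the breakpoints which lie in $I_W$. The breakpoints are $0,J$ for $X,U$ and $0,K$ for $Y,V$.

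When the measures $f_Wm_W$ are finite, we call their normalizations $\mu_W$ \emph{standard}. We also call standard the following variant. In type (III), with $I_X=[a,b]$, $h>0$ and $\delta/h$ even or infinite, the weight of a point $w$ may be multiplied by the \emph{parity factor}
\begin{equation}\label{par}
\exp\bigl(\epsilon(-1)^{(w-a)/h}\bigr)\ \text{ for }X,V,\qquad \exp\bigl(\epsilon(-1)^{(J-w-a)/h}\bigr)\ \text{ for }Y,U,\qquad\epsilon\in\R.
\end{equation}

The direct statement is essentially due to \cite{KNS} for $h=0$, and to \cite{CS1} in type (III).

\begin{theorem}\label{direct}
If $\mu_X,\mu_Y,\mu_U,\mu_V$ are standard, then $F$ maps $\mu_X\otimes\mu_Y$ to $\mu_U\otimes\mu_V$.
\end{theorem}

Our main result is its converse.

\begin{theorem}\label{main}
Every non-trivial solution has standard laws.
\end{theorem}

Type (III) belongs to the ultra-discrete KdV map
\begin{equation}\label{G}
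G(x,y)=\bigl(y-\kappa(x+y-J),\ x+\kappa(x+y-J)\bigr),\qquad -\infty<J<K\le\infty,
\end{equation}
for which the answer reads as follows.

\begin{theorem}\label{kdv}
Let $X,Y$ be independent non-Dirac real random variables. The coordinates of $G(X,Y)$ are independent if and only if one of the following holds.
\begin{itemize}
\item[(i)] Either $X+Y\le J$ a.s., or $X+Y\ge K$ a.s.
\item[(ii)] For some $a<b$ and $\lambda\in\R$, the variables $X$ and $Y$ have densities proportional to $e^{-\lambda w}$ on $[a,b]$ and on $[J-b,K-a]$, respectively.
\item[(iii)] The same holds with respect to the counting measures on $a+h\Z$ and $J-a+h\Z$, where $h>0$ divides $b-a$ and $\delta$. The factor \eqref{par} is allowed if $\delta/h$ is even or infinite.
\end{itemize}
\end{theorem}

The method starts from the idea of \cite{KLPW}, which goes back to \cite{LW}: find invariants of the map which factorize in both pairs of variables, and use them to turn independence into an identity $L_XL_Y=L_UL_V$ for Laplace-type transforms. Section \ref{sec:L} constructs the zero-temperature transforms and proves Theorem \ref{direct}. Their new feature is that the cut-offs localize a solution. Section \ref{sec:bdry} solves the two local problems which arise, proves Theorem \ref{kdv}, and treats the ultra-discrete $H_{II}^+$. Section \ref{sec:proof} glues the local solutions together and proves Theorem \ref{main}.

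\section{Laplace-type transforms at zero temperature}\label{sec:L}

The operation $w\oplus w'=\max\{w,w',w+w'\}$ makes $[-\infty,\infty)$ a commutative semigroup with unit $-\infty$. We have $(w\oplus w')^+=w^++w'^+$. For $c\le0$, we have $w\oplus w'\le c$ if and only if $w\le c$ and $w'\le c$. Hence every character satisfies $\chi(w\oplus w')=\chi(w)\chi(w')$.

\begin{lemma}\label{inv}
The map $F$ is a continuous involution which preserves Lebesgue measure. If $(u,v)=F(x,y)$, then
\begin{equation}\label{T}
\begin{aligned}
T_1&:=x\oplus y=u\oplus v, & T_2&:=(x-J)\oplus(-y)=(-u)\oplus(v-K),\\
T_3&:=(-x)\oplus(y-K)=(u-J)\oplus(-v),\quad & T_4&:=(J-x)\oplus(K-y)=(J-u)\oplus(K-v),
\end{aligned}
\end{equation}
where $T_4$ is omitted if $K=\infty$.
\end{lemma}

\begin{proof}
By \cite[Section 2]{KLPW}, the map \eqref{HI} is characterized by three identities, which can be written as
\[
\tfrac{xy}{1+x+y}=\tfrac{uv}{1+u+v},\qquad\tfrac{\alpha x}{1+y+\alpha xy}=\tfrac{\beta v}{1+u+\beta uv},\qquad\tfrac{\beta y}{1+x+\beta xy}=\tfrac{\alpha u}{1+v+\alpha uv}.
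\]
They show that it is an involution, and they imply $\alpha x+\beta y+\alpha\beta xy=\alpha u+\beta v+\alpha\beta uv$. Replace each variable $w$ by $e^{-w/\varepsilon}$, put $\alpha=e^{J/\varepsilon}$ and $\beta=e^{K/\varepsilon}$, and let $\varepsilon\downarrow0$. The four identities become \eqref{T}. The map converges uniformly to the involution
\begin{align*}
u&=y+J+\min\{-K-y^-,\,x-J-(K-y)^+\}-\min\{-y^-,\,x-(K-y)^+\},\\
v&=x+K+\min\{-J-x^-,\,y-K-(J-x)^+\}-\min\{-x^-,\,y-(J-x)^+\},
\end{align*}
which is \eqref{F}. The case $K=\infty$ follows by letting $K\to\infty$. The linear pieces of $F=F^{-1}$ have integer matrices, so their determinants are $\pm1$.
\end{proof}

It follows from \eqref{T} that, for any characters,
\begin{equation}\label{ff}
f_X(x)f_Y(y)=f_U(u)f_V(v).
\end{equation}
Define $L_W(\chi_1,\dots,\chi_4)=\E f_W(W)$. Then every solution satisfies
\begin{equation}\label{L}
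L_X\,L_Y=L_U\,L_V.
\end{equation}
Moreover, for $c\le0$ the set $\{T_i\le c\}$ is a rectangle both in $(x,y)$ and in $(u,v)$. So conditioning on it preserves both independence properties.

We use two symmetries. The \emph{inversion} $(x,y,u,v)\mapsto(u,v,x,y)$ exchanges $T_2$ and $T_3$. For $K<\infty$, the \emph{reflection} $(x,y,u,v)\mapsto(J-x,K-y,J-u,K-v)$ preserves \eqref{F}, because $\kappa(\delta-t)=\delta-\kappa(t)$. It exchanges $T_1$ with $T_4$ and $T_2$ with $T_3$. Both symmetries preserve the classes of trivial solutions and of standard laws.

\begin{remark}\label{wlog}
If $J>K$, exchange $(x,u,J)$ with $(y,v,K)$. If $J<K\le0$, the substitution $(x,y,u,v;J,K)\mapsto(y-K,-x,-v,u-J;-K,-J)$ preserves \eqref{F} and leads to our range of parameters.
\end{remark}

On certain invariant rectangles $F$ takes a simpler form. For $J\ge0$, it coincides with $G$ on the \emph{centre}
\[
\{T_2\le0,\ T_3\le0\}=[0,J]\times[0,K].
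\]
For $\gamma\in(0,\infty]$ define the \emph{corner map}
\begin{equation}\label{C}
C_\gamma(x,y)=\bigl(\min\{x+y^+,\gamma\}-y,\ x+y^+\bigr),\qquad x\ge0,\ y\le\gamma .
\end{equation}
It is a bijection onto $[0,\infty)^2$, with inverse $y=\min\{v,\gamma\}-u$, $x=v-y^+$. Direct substitution in \eqref{F} gives the following.
\begin{itemize}
\item On $\B=\{T_3\le-J^+\}=\{x\ge J^+,\,y\le K-J^+\}$, with $\gamma=K-J^+$,
\begin{equation}\label{B}
C_\gamma(x-J^+,\,y)=(-J^--u,\ v-J^+).
\end{equation}
\item If $J<0$, then on $\{T_1\le0\}$ we have $C_{-J}(-y,\,x-J)=(-v,-u)$.
\end{itemize}
By symmetry, $F$ is also a corner map on $\B'=\{T_2\le-J^+\}$ and, for $J<0$, on $\{T_4\le0\}$. We call these four sets the \emph{corners}.

\begin{proof}[Proof of Theorem \ref{direct}]
By \eqref{ff}, $F$ maps $I_X\times I_Y$ onto $I_U\times I_V$. For $h=0$ the claim now follows from Lemma \ref{inv}. For $h>0$ we must check that $F$ and $F^{-1}$ respect the cosets.

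In type (I) all cosets equal $h\Z$, which contains $J$ and $K$. Consider type (III), or type (II) with $i=3$ and $c_3>-J$, and put $a=-c_3$. Then $x,v\in a+h\Z$ and $y,u,\delta$ lie in $J-a+h\Z$, $J-a+h\Z$ and $h\Z$, respectively. In the second case also $J-a\in h\Z$. So on our rectangles all arguments of $\kappa$ lie in $h\Z$. Up to symmetry, the remaining cases of type (II) are $C_\gamma$ with $x,u,v\in t+h\Z$ and $y,\gamma-t\in h\Z$, where the claim is clear.

Finally, on the centre $(u,v)$ equals $(y,x)$, $(J-x,2x+y-J)$ or $(y-\delta,x+\delta)$. In each case the signs in \eqref{par} attached to $u,v$ are those attached to $x,y$, in some order.
\end{proof}

We shall determine supports before laws. A \emph{frame} is a quadruple of non-empty closed sets with $F(\S_X\times\S_Y)=\S_U\times\S_V$. It is \emph{proper} if $\S_X$ and $\S_Y$ have at least two points each. Triviality is defined as for solutions. Since $F$ is a homeomorphism, the supports of a solution form a proper frame. The part of a frame in $\{T_i\le c\}$, $c\le0$, is empty or a frame.

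Note that $u$ is non-increasing in $x$ and non-decreasing in $y$, while $v$ is non-decreasing in both. Also $u\le y$ and $v\ge x$. Since $\varphi\le J^-$, formula \eqref{F} gives
\begin{equation}\label{left}
y\le0\ \Longrightarrow\ u=y-\kappa(x-J),\ \ v\le x^+;\qquad\qquad y\le-J^-\ \Longrightarrow\ v=x.
\end{equation}

\begin{lemma}\label{easy}
In a proper frame, $\S_U$ and $\S_V$ have at least two points each. A proper frame on which $v\equiv x$ is trivial.
\end{lemma}

\begin{proof}
If $u$ or $v$ were constant on the vertices of a rectangle, it would be constant on the whole rectangle by monotonicity. This is impossible, as $F$ preserves area.

Next, $v=x$ means that $y\le-\varphi(x)$, and this implies $u=y-\kappa(x-J)$. For $y\le0$ this is \eqref{left}. For $y>0$ we must have $J>0$, $x<J$ and $x+\psi(y)\le x-J-\varphi(x)\le0$, so both values of $\kappa$ vanish. Hence if $v\equiv x$, then $\S_Y$ is bounded above and $\S_U=\S_Y-\kappa(x-J)$ for each $x\in\S_X$. Comparing maxima shows that $\kappa(x-J)$ is constant.
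\end{proof}

We write $\Lambda_h=h\Z$ for $h>0$, $\Lambda_0=\R$ and $\Lambda_h^+=\Lambda_h\cap[0,\infty)$. Densities on a coset of $\Lambda_h$ are taken with respect to counting measure if $h>0$, and Lebesgue measure if $h=0$.

\section{The boundary cases}\label{sec:bdry}

\subsection{The ultra-discrete KdV map}

\begin{proposition}\label{centre}
\textup{(i)} For a proper non-trivial frame contained in the centre, there are $a<b$ and $h\ge0$ with $b-a,\delta\in\Lambda_h$ such that
\begin{align*}
\S_X&=[a,b]\cap(a+\Lambda_h), & \S_Y&=[J-b,K-a]\cap(J-a+\Lambda_h),\\
\S_V&=[a,b+\delta]\cap(a+\Lambda_h), & \S_U&=J-\S_X.
\end{align*}
\textup{(ii)} A non-trivial solution supported in the centre is standard of type \textup{(III)}.
\end{proposition}

\begin{proof}
Here $F=G$, which preserves $x+y$ and is given by
\[
(y,x)\ \text{ if }x+y\le J,\qquad(J-x,\,2x+y-J)\ \text{ if }J\le x+y\le K,\qquad(y-\delta,\,x+\delta)\ \text{ if }x+y\ge K.
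\]
Let $a_W=\min\S_W$ and $b_W=\sup\S_W$, and write $a=a_X$, $b=b_X$.

\emph{Step 1: endpoints.} Suppose that $a_Y<J-b$. Since $u\ge\min\{y,J-x\}$, the points with $u=a_Y$ are exactly those with $y=a_Y$, and there $v=x$. So $\S_V=\S_X$. Then $v(b,y)\le b$, that is $b+y\le J$, for all $y\in\S_Y$, and the frame is trivial. Hence $a_Y\ge J-b$. By the symmetries, $b_V\le K-a_U$.

On the centre $T_2=\max\{x-J,-y\}=\max\{-u,v-K\}$. Taking the maximum over the frame gives $a_U=J-b$. By inversion, $b_U=J-a$.

The sum is minimal at a single point, so $G(a,a_Y)=(a_U,a_V)$. By non-triviality $a+a_Y<K$. If $a+a_Y\ge J$, then $a_U=J-a$, contradicting $a<b$. Therefore $a_Y=J-b$ and $a_V=a$. If $K<\infty$, reflection gives $b_Y=K-a$ and $b_V=b+\delta$. These formulas also hold for $K=\infty$: a point of maximal sum would lie in the middle region and give $b_U=J-b$.

\emph{Step 2: windows.} On the line $y=J-b$, and on the part $v\le b$ of the line $u=J-b$, the sum is at most $J$. This gives the first equality below, and inversion gives the second:
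\begin{equation}\label{rows}
\S_V\cap[a,b]=\S_X,\qquad\S_Y\cap[J-b,J-a]=\S_U.
\end{equation}
If $K<\infty$, reflection gives $\S_X+\delta\subset\S_V$ and $\S_U+\delta\subset\S_Y$.

Let $x\in\S_X$. The window $[J-x,K-x]$ meets $\S_Y$. This is clear if $K=\infty$. Otherwise take the first term of $J-b,\,J-b+\delta,\dots$ which is at least $J-x$. Now $G$ maps $\{x\}\times[J-x,K-x]$ onto $\{J-x\}\times[x,x+\delta]$ by a translation. So $J-x\in\S_U$, and $\S_U=J-\S_X$ by inversion. Moreover,
\begin{equation}\label{win}
(\S_Y-J+x)\cap[0,\delta]=(\S_V-x)\cap[0,\delta],\qquad x\in\S_X.
\end{equation}

\emph{Step 3: the lattice.} Let $x<x'$ be points of $\S_X$ with $h=x'-x\le\delta$. Put $P=\S_Y-J+x'$ and $Q=\S_V-x$. By \eqref{win} at $x$ and at $x'$,
\[
r\in P\iff r-h\in Q,\qquad r\in Q\iff r-h\in P,\qquad h\le r\le\delta+h.
\]
By \eqref{rows}, on $[0,h]$ the sets $P$ and $Q$ coincide with $x'-\S_X$ and $\S_X-x$. If $\S_X=[a,b]$, it follows that $P$ and $Q$ contain $[0,\delta+h]$, and (i) holds with mesh $0$.

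Otherwise let $(x,x')$ be a gap of $\S_X$. It is also a gap of $\S_V$, so its length $h$ is at most $\delta$. Then $P$ and $Q$ coincide with $h\Z$ on $[0,\delta+h]$. If $K<\infty$, then $x'+\delta\in\S_V$ gives $\delta\in h\Z$. By \eqref{rows}, $(x',x'+h)$ is a gap of $\S_X$ if $x'<b$, and $(x-h,x)$ is a gap if $x>a$. Iterating, we obtain (i).

\emph{Step 4: the laws.} Let $\mu_W$ be the laws of a solution and fix $x\in\S_X$. Take $[k,k']=[x-\eta,x+\eta]\cap[a,b]$. Apply \eqref{L} with $\chi_1(w)=e^{-sw^+}$, $s\ge0$, and the cut-offs $c_2=k'-J$, $c_3=-k$. Divide by the same identity at $s=0$ and let $\eta\downarrow0$. We get
\[
e^{-sx}\,\E[e^{-sY}\mid J-x\le Y\le K-x]=e^{-s(J-x)}\,\E[e^{-sV}\mid x\le V\le x+\delta].
\]
Hence
\begin{equation}\label{winm}
\mu_Y(J-x+\cdot)\propto\mu_V(x+\cdot)\quad\text{on }[0,\delta],\qquad x\in\S_X.
\end{equation}
Since $G$ is the swap on $\{x+y\le J\}$, we also have
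\begin{equation}\label{XV}
\mu_X\propto\mu_V\ \text{ on }[a,b),\ \text{ and on }[a,b]\text{ if }h>0.
\end{equation}

Let $h=0$. Take a smooth non-zero $g\ge0$ supported in $(0,\eta)$, where $\eta<\delta$. Put $p(t)=\E g(Y-t)$ and $q(t)=\E g(V-t)$. By \eqref{winm},
\[
(\log p)'(J-x+r)=(\log q)'(x+r),\qquad a<x<b,\quad0<r<\delta-\eta .
\]
The left side depends only on $r-x$ and the right side only on $r+x$, so both are constant. Let $g$ run through an approximate identity. We find that $\mu_Y$ and $\mu_V$ have densities proportional to the same $e^{-\lambda w}$ in the interiors of their supports. By \eqref{winm} at $x=a$ and $x=b$, an atom of one of them at an endpoint would give an interior atom of the other. So there are none. By \eqref{XV}, it remains to exclude an atom of $X$ at $b$. It would give an atom of $U$ at $J-b$, and then one of $Y$, by the inverted form of \eqref{XV}.

Let $h>0$, and put $d_W(w)=\log\mu_W\{w+h\}-\log\mu_W\{w\}$. By \eqref{winm},
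\begin{equation}\label{d}
d_Y(J-x+r)=d_V(x+r),\qquad x\in\S_X,\quad r\in h\Z\cap[0,\delta).
\end{equation}
By \eqref{XV} and its reflection, for $x<b$ we have $d_X(x)=d_V(x)$, and $d_X(x)=d_V(x+\delta)$ if $K<\infty$. If $\delta=h$, all these increments are therefore equal.

If $\delta\ge2h$, compare \eqref{d} at $(x,r+h)$ and at $(x+h,r)$. This shows that $d_Y$ has period $2h$. Hence, for some $\lambda$ and $\epsilon$,
\[
d_Y(y)=-\lambda h-2\epsilon(-1)^{(J-y-a)/h},\qquad d_V(w)=-\lambda h-2\epsilon(-1)^{(w-a)/h},
\]
and $d_X=d_V$. These are the standard laws with the factor \eqref{par}. If $\delta/h$ is odd, then $d_V(a)=d_V(a+\delta)$ forces $\epsilon=0$. In all cases the laws of $U$ and $V$ follow from Theorem \ref{direct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kdv}]
Translating all four variables by $n$ replaces $(J,K)$ by $(J+2n,K+2n)$. It turns $R_n=[-n,J+n]\times[-n,K+n]$ into the centre. So sufficiency follows from Theorem \ref{direct}.

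Conversely, suppose that (i) fails. For large $n$, conditioning on $R_n$ gives a non-trivial solution in the centre. By Proposition \ref{centre} it has the form (ii) or (iii), with some interval $[a_n,b_n]$. The values of $h$, $\lambda$ and $|\epsilon|$ can be read from the law of $Y$ on any of these rectangles, so they do not depend on $n$. Up to a bounded factor, $X$ has weight $e^{-\lambda w}$ on $[a_n,b_n]$ and $U$ has weight $e^{-\lambda w}$ on $[J-b_n,J-a_n]$. If $b_n\to\infty$ or $a_n\to-\infty$, one of these laws would have infinite mass. Hence $(X,Y)\in R_n$ a.s.\ for some $n$.
\end{proof}

\subsection{The corner map}

In this subsection $(u,v)=C_\gamma(x,y)$. Up to a change of coordinates this is a restriction of $F$, so Lemma \ref{easy} applies. The invariants become
\begin{equation}\label{Cinv}
x+y^+=v,\qquad x+y^-=u+(v-\gamma)^+,\qquad\min\{x,\gamma-y\}=\min\{u,v\}.
\end{equation}
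A frame contained in $\{x\ge\gamma,\,y\le0\}$ is trivial. For $\gamma<\infty$ there is the symmetry $(x,y,u,v)\mapsto(u,\gamma-v,x,\gamma-y)$, which preserves this set. For $\gamma=\infty$ there is the symmetry $(x,y,u,v)\mapsto(x,-y,v,u)$.

\begin{proposition}\label{corner}
\textup{(i)} For a proper frame of $C_\gamma$ not contained in $\{x\ge\gamma,\,y\le0\}$, there are $t\in[0,\gamma)$ and $h\ge0$ with $\gamma-t\in\Lambda_h$ such that
\[
\S_X=\S_U=\S_V=t+\Lambda_h^+,\qquad\S_Y=\Lambda_h\cap(-\infty,\gamma-t].
\]
\textup{(ii)} For a solution with these supports, there are $\lambda,\theta$ such that the densities of $X,Y,U,V$ are proportional to
\[
e^{-(\lambda+\theta)x},\qquad e^{-\lambda y^+-\theta y^-},\qquad e^{-\theta u},\qquad e^{-\lambda v-\theta(v-\gamma)^+}.
\]
\end{proposition}

\begin{proof}
(i) Let $t=\min\S_X$. If $\S_Y\subset(-\infty,0]$, then $\S_U=\min\{x,\gamma\}-\S_Y$ for each $x\in\S_X$. Comparing minima shows that $\min\{x,\gamma\}$ is constant, so $\S_X\subset[\gamma,\infty)$, which is excluded. If $\S_Y\subset[0,\infty)$, then $v=x+y$ is minimal at a single point, so $\S_U$ is a singleton, contrary to Lemma \ref{easy}. Thus $\S_Y$ has points of both signs.

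Put $E=(-\S_Y)\cap[0,\infty)$. The set $\{y\le0\}$ is mapped onto $\{u\ge\min\{v,\gamma\}\}$, and $v=x$ on it. Hence $\S_X\subset\S_V$ and
\begin{equation}\label{E}
\S_U\cap[k,\infty)=k+E\qquad\text{for }k=\min\{x,\gamma\},\ x\in\S_X.
\end{equation}
The value $v=t$ is taken only when $x=t$ and $y\le0$, so $\S_U=\min\{t,\gamma\}+E$. For $y>0$ in $\S_Y$, the number $u(t,y)=\min\{t,\gamma-y\}$ belongs to this set. This forces $t<\gamma$ and $0\in E$. Thus $0\in\S_Y$ and, by symmetry, $\gamma\in\S_V$ if $\gamma<\infty$.

Using \eqref{E} for two values of $k$, we see that $\S_U$ is unbounded. So every $v\in\S_V$ occurs with some $u\ge\min\{v,\gamma\}$, which gives $\S_V=\S_X$. This set is stable under adding a positive element of $\S_Y$, so it is unbounded.

By \eqref{E}, $\S_X\cap[0,\gamma]\subset\S_U$. Conversely, given $u\in\S_U\cap[0,\gamma]$, choose $v\in\S_V$ with $u\le v\le\gamma$. The preimage of $(u,v)$ has $x=u$. So $\S_X$ and $\S_U$ agree on $[0,\gamma]$, and they contain $\gamma$ if it is finite. Now \eqref{E} reads
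\[
E\cap[r,\infty)=r+E,\qquad r\in E\cap[0,\gamma-t].
\]
If $0$ is isolated in $E$, take for $r$ the least positive element $h$ of $E$, to get $E=\Lambda_h^+$. Otherwise $E$ is stable under arbitrarily small positive shifts, so $E=\Lambda_0^+$.

If $\gamma<\infty$, then by symmetry $\S_X$ has the same form as $\S_U$. Since they agree on $[0,\gamma]$, they are equal. The set $\S_Y$ is obtained from $y=\min\{v,\gamma\}-u$.

(ii) Let $k\in\S_X\cap[0,\gamma]$ and $s,z\ge0$. By \eqref{Cinv}, the identity \eqref{L} becomes
\[
\E[e^{-(s+z)X};X\ge k]\ \E[e^{-sY^+-zY^-};Y\le\gamma-k]=\E[e^{-zU};U\ge k]\ \E[e^{-sV-z(V-\gamma)^+};V\ge k].
\]
Divide it by the same identity at $z=0$ and let $s\to\infty$. The tilted laws of $X$ and $V$ converge to the Dirac mass at $k$, and that of $Y$ converges to the law of $Y$ given $Y\le0$. Therefore
\[
\E[e^{-z(U-k)}\mid U\ge k]=\E[e^{zY}\mid Y\le0].
\]
The right side does not depend on $k$. So $H(r)=\P(U\ge t+r)$ satisfies $H(r+r')=H(r)H(r')$ for all $r\in\Lambda_h\cap[0,\gamma-t]$ and $r'\ge0$. Hence $U$ has density proportional to $e^{-\theta u}$ for some $\theta>0$.

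If $\gamma=\infty$, then by symmetry $V$ has density proportional to some $e^{-\lambda v}$. If $\gamma<\infty$, then by symmetry $X$ has density proportional to some $e^{-(\lambda+\theta)x}$. On the event $\{Y\le0\}=\{U\ge\min\{V,\gamma\}\}$ we have $V=X$, so
\[
\mu_X(dx)\,\P(Y\le0)=\mu_V(dx)\,\P(U\ge\min\{x,\gamma\}).
\]
This gives the stated law of $V$. In both cases the law of $(U,V)$ is known, and Theorem \ref{direct} gives that of $(X,Y)$.
\end{proof}

In each of the four corners, the laws in (ii) are exactly the standard laws of type (II) supported there.

\subsection{Discussion of known results}

The inverse of $C_\infty$ is $(\min\{u,v\},v-u)$. So the case $\gamma=\infty$ of Proposition \ref{corner} is the theorem of Ferguson and Crawford \cite{Fer,Cra}, for non-negative variables. Bao and Noack \cite{BN} reached case (ii) of Theorem \ref{kdv} for laws with regular densities.

The i.i.d.\ invariant measures of the ultra-discrete KdV dynamics are governed by the detailed balance equation $G(\mu\otimes\nu)=\mu\otimes\nu$, see \cite{CS1}. We can now list all its solutions.

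\begin{corollary}
We have $G(\mu\otimes\nu)=\mu\otimes\nu$ exactly in the following cases:
\begin{itemize}
\item[(a)] $\mu=\nu$ is carried by $(-\infty,J/2]$;
\item[(b)] $K<\infty$, $\mu$ is carried by $[J/2,\infty)$, and $\nu$ is its translate by $\delta$;
\item[(c)] $\mu$ is the Dirac mass at $J/2$, and $\nu$ is carried by $[J/2,K-J/2]$;
\item[(d)] $\mu,\nu$ are as in Theorem \ref{kdv} \textup{(ii)} or \textup{(iii)} with $a+b=J$, and $\epsilon=0$ unless $(b-a)/h$ is even.
\end{itemize}
\end{corollary}

\begin{proof}
For non-Dirac laws, impose $\mu_U=\mu_X$ and $\mu_V=\mu_Y$ in Theorem \ref{kdv}. If $\nu$ is Dirac then so is $\mu$, since $v$ is strictly increasing in $x$. Let $\mu$ be the Dirac mass at $x$. Then $u(x,\cdot)$ is constant on the support of $\nu$. So either this support lies in $[J-x,K-x]$, which gives (c), or it is a single point outside, which gives (a) or (b).
\end{proof}

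The map left open in \cite{CS2} is
\[
F_{\rm AL,AL}(x,y)=\bigl(\min\{0,x\}-y,\ \min\{0,x,y\}-x-y\bigr).
\]
It equals $(-v,u)$, where $(u,v)=F(y,-x)$ with $J=0$ and $K=\infty$. For these parameters, in trivial solutions and in type (II) one of the two inputs has constant sign. So Theorems \ref{direct} and \ref{main} give the following.

\begin{corollary}
Let $X,Y$ be independent, each taking both signs with positive probability. The coordinates of $F_{\rm AL,AL}(X,Y)$ are independent if and only if, for some $h\ge0$ and $p,q,r>0$, the variables $X$ and $Y$ have densities on $\Lambda_h$ proportional to $e^{-px^+-qx^-}$ and $e^{-(p+q)y^+-ry^-}$.
\end{corollary}

\subsection{The map $H_{II}^+$}

For $\delta\in(0,\infty]$ put
\[
F_{II}(x,y)=\bigl(y-\kappa(x+y^+),\ x+\kappa(y-x^-)\bigr).
\]
If $\delta=\beta-\alpha$, the map $H_{II,\star}^{+,\alpha,\beta}$ of \cite{KNS} sends $(x,y)$ to $(u,v)$ if and only if $F_{II}(x,-y)=(-u,v+\delta)$. On $R_n=\{x\ge-n,\,y\le\delta+n\}$, after $x$ and $v$ are shifted by $n$, the map $F_{II}$ coincides with $F$ on $\{T_3\le0\}$ for $(J,K)=(n,n+\delta)$.

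\begin{corollary}
The non-trivial solutions for $F_{II}$ are obtained by this shift, for some $n>0$, from the standard laws in which $\chi_3$ is a cut-off.
\end{corollary}

\begin{proof}
These laws are solutions by Theorem \ref{direct}. Conversely, condition a non-trivial solution on $R_n$. For large $n$ Theorem \ref{main} applies, and $\chi_3$ is a cut-off at some level $-a_n-n$, so that $X\ge a_n$ and $Y\le\delta-a_n$. Suppose that $a_n\to-\infty$. Up to a bounded factor, $X$ would then have weight $e^{-\lambda w}$ near $-\infty$, and $U$ would have weight $e^{-\lambda w}$ near $+\infty$, with the same $\lambda$. This is impossible, so the solution is supported in some $R_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection*{Overview of the proof}

Section \ref{sec:bdry} settles the solutions supported in the centre or in one corner. A general solution can be conditioned on these sets. The difficulty is that the conditioned solutions might be trivial or Dirac, or might have different meshes. We proceed in three steps.
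\begin{enumerate}
\item Subsection \ref{sec:dich}: we prove a dichotomy for $T_2$. Unless the frame lies in a corner, either $T_2\le0$ on it, or all four arguments of $T_2$ are unbounded above. The same holds for $T_3$.
\item Subsection \ref{sec:supp}: in the unbounded branch we exclude a trivial corner and identify the supports.
\item Subsection \ref{sec:end}: the conditioned laws of $Y$ and $V$ overlap, so their parameters can be matched. The law of $X$ then follows.
\end{enumerate}
In Subsections \ref{sec:dich} and \ref{sec:supp} we fix a proper non-trivial frame.

\subsection{A dichotomy for the ends of the supports}\label{sec:dich}

Consider the following property.
\begin{itemize}
\item[(A)] The set $\S_X=\S_V$ is unbounded above and is not contained in $[K,\infty)$. The sets $\S_Y$ and $\S_U$ are unbounded below.
\end{itemize}
Let (A$'$) be its image under inversion.

\begin{lemma}\label{neg}
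If $\S_Y$ has a negative point, then either \textup{(A)} holds, or $J<0$ and $T_1\le0$ on the frame.
\end{lemma}

\begin{proof}
\emph{Step 1: $\S_X\not\subset[K,\infty)$.} Otherwise $u=y-\delta$ and $v=x+\kappa(y)$, so $\S_V=\S_X+\kappa(y)$ for each $y\in\S_Y$. Then $\kappa(y)$ is constant and the frame is trivial.

\emph{Step 2: $\S_X\not\subset(-\infty,J]$.} Otherwise $u=y$ for $y\le0$, and $u\ge0$ for $y\ge0$. So $\S_V=v(\S_X,y_0)$ for every negative $y_0\in\S_Y$. With $b=\max\S_X$ this gives $\max\S_V=v(b,y_0)$. By monotonicity, $v(b,y)$ is then constant on $\S_Y$, and so is $\kappa(y+\varphi(b))$. This constant is less than $\delta$, because $y_0+\varphi(b)<J^-\le\delta$. Since $\S_Y$ has two points, it is $0$. As $\varphi$ is non-decreasing on $(-\infty,J]$, we get $v\equiv x$, contrary to Lemma \ref{easy}.

\emph{Step 3: $\S_Y$ and $\S_U$ are unbounded below.} We have $u\le y\le u+(v+J^-)^+$, the second inequality because $F$ is an involution. So if one of these sets is bounded below, both are. Suppose that they are, with minima $a_Y<0$ and $a_U$.

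By \eqref{left} and monotonicity, a point with $u=a_U$ has $y=a_Y$ and maximizes $\kappa(x-J)$ over $\S_X$. This maximum is positive by Step 2. There are at least two such points, so they all have $x\ge K$ and $v=x$. Hence $\S_V\subset[K,\infty)$. Since $v(x,a_Y)\le x^+$ and $K>0$, we get $\S_X\subset[K,\infty)$, contrary to Step 1.

\emph{Step 4: $\S_X=\S_V$.} By \eqref{left}, $v=x$ whenever $y\le-J^-$. By Step 3, every $x\in\S_X$ and every $v\in\S_V$ occurs at such a point of the frame.

\emph{Step 5: the upper end.} If $\S_X$ is unbounded above, (A) holds. Otherwise let $b=\max\S_X=\max\S_V$, so that $b>J$ and $\varphi(b)\ge0$. For all $y\in\S_Y$ we have $v(b,y)=b$, hence $y\le0$. If $J\ge0$, then $v\equiv x$, which is excluded. So $J<0$.

Suppose that $b>0$. By \eqref{left}, only the points with $x=b$ have $v=b$. So $\S_U=\S_Y-\kappa(b-J)$, while $\S_U\supset\S_Y-\kappa(x-J)$ for all $x\in\S_X$. Comparing maxima shows that $\kappa(x-J)$ is a positive constant on $\S_X$. This contradicts Step 1. Hence $b\le0$ and $T_1\le0$.
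\end{proof}

\begin{lemma}\label{pos}
If $\S_Y\subset[0,\infty)$ and $\S_V\subset(-\infty,K]$, then $T_2\le0$ on the frame.
\end{lemma}

\begin{proof}
Here $T_2^+=(x-J)^+=u^-$. Suppose that $x\in\S_X$ and $x>J$. The points with $u=J-x$ are exactly those with first coordinate $x$. On them $y+\varphi(x)\ge0$ and $v\le K<x+\delta$, so $v=y+g(x)$, where $g(x)=x+\varphi(x)^+$. Hence $\S_V=\S_Y+g(x)$.

For every $x'\in\S_X$ and $y\ge0$ we have $v(x',y)\le y+g(x')$. So every point $x>J$ of $\S_X$ minimizes $g$ over $\S_X$. If $J\ge0$, then $g(x)=x$ and $\S_X$ is a singleton, which is excluded. If $J<0$, then $g$ vanishes on $[J,0]$ and is strictly increasing elsewhere, so $\S_X\subset[J,0]$. Then $\S_Y=\S_V\subset[0,K]$. On $[J,0]\times[0,K]$ we have $F(x,y)=(J-x,y)$, so the frame is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{dich}
Assume that the frame is not contained in a corner. Then either $T_2\le0$ on it, or \textup{(A)} holds. Likewise, either $T_3\le0$ on it, or \textup{(A$'$)} holds.
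\end{lemma}

\begin{proof}
If $T_2\le0$ fails, then by Lemma \ref{pos} either $\S_Y$ has a negative point or $\S_V$ has a point above $K$. In the first case Lemma \ref{neg} gives (A). In the second case $K<\infty$. Apply Lemma \ref{neg} to $(J-\S_U,K-\S_V,J-\S_X,K-\S_Y)$, which is a frame by the two symmetries. It shows that $\S_Y$ is unbounded below, so the first case holds too. The last statement follows by inversion.
\end{proof}

\subsection{Identification of the supports}\label{sec:supp}

Put $\gamma=K-J^+$.

\begin{lemma}\label{nontriv}
Under \textup{(A)}, there are $t\in[0,\gamma)$ and $h\ge0$ with $\gamma-t\in\Lambda_h$ such that
\begin{equation}\label{cornersupp}
\begin{gathered}
\S_X\cap[J^+,\infty)=\S_V\cap[J^+,\infty)=J^++t+\Lambda_h^+,\\
\S_U\cap(-\infty,-J^-]=-J^--t-\Lambda_h^+,\qquad\S_Y\cap(-\infty,\gamma]=\Lambda_h\cap(-\infty,\gamma-t].
\end{gathered}
\end{equation}
\end{lemma}

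\begin{proof}
By (A), the part of the frame in $\B$ is proper. In view of \eqref{B} and Proposition \ref{corner}, we only have to exclude that it lies in $\{x\ge K,\,y\le0\}$. Suppose that it does. Then $K<\infty$, and with $y^*=\max(\S_Y\cap(-\infty,0])$ we have
\[
\max\bigl(\S_U\cap(-\infty,-J^-]\bigr)=y^*-\delta .
\]
By (A), $x^*=\max(\S_X\cap(-\infty,J^+])$ exists. Let $(u,v)=F(x^*,y^*)$. By \eqref{left}, $v$ lies in $[x^*,J^+]$. It also lies in $\S_V=\S_X$, so $v=x^*$.

Now $u=y^*-\kappa(x^*-J)>y^*-\delta$, so it suffices to show that $u\le-J^-$. This is clear if $J\ge0$. If $J<0$, then $v=x^*$ means that $y^*\le\max\{x^*,J\}=J+\kappa(x^*-J)$, which gives $u\le J$.
\end{proof}

\begin{lemma}\label{supports}
Assume \textup{(A)}, and that the frame is not contained in a corner. Then, for some $h\ge0$, one of the following holds.
\begin{itemize}
\item[(i)] $J>0$, and there is $a\in[0,J)$ with $J-a,\delta\in\Lambda_h$ such that
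\[
\S_X=\S_V=a+\Lambda_h^+,\qquad\S_Y=\Lambda_h\cap(-\infty,K-a],\qquad\S_U=\Lambda_h\cap(-\infty,J-a].
\]
\item[(ii)] All four sets equal $\Lambda_h$, and $J,K\in\Lambda_h$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from \eqref{cornersupp}. In particular $0\in\S_Y$, and $K\in\S_V$ if $K<\infty$.

\emph{Case $J<0$.} Here $\B=\{T_3\le0\}$, so (A$'$) holds by Lemma \ref{dich}. Thus $\S_U=\S_Y$, and the inverted form of \eqref{cornersupp} holds with some $t',h'$. It gives $\S_Y\cap[0,\infty)=t'+\Lambda_{h'}^+$, so $t'=0$. Symmetrically $t=0$. Comparing the two descriptions of $\S_Y$ on $[0,K]$ gives $h'=h$. Hence $\S_Y=\S_V=\Lambda_h$, and the same holds for $\S_U$ and $\S_X$. By \eqref{cornersupp}, $J\in\S_U$. This is (ii).

\emph{Case $J\ge0$.} We first show that $t=0$. If $\S_X$ has a point $x<J$, then $F(x,0)=(0,x)$, so $0\in\S_U$ and $t=0$. Otherwise $\S_X=\S_V\subset[J,\infty)$. Since the frame is not contained in $\B$, we then have $K<\infty$, and $\S_U$ has a point $u>0$. The first coordinate of $F(u,K)$ is $J$, so $J\in\S_X$ and again $t=0$.

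Consider the part of the frame in the centre. It contains $\{J\}\times(\Lambda_h\cap[0,\delta])$. If $\S_X\cap[0,J]\ne\{J\}$, this part is proper and non-trivial, and Proposition \ref{centre} applies with $b=J$ and some $a<J$. The mesh is $h$, as one sees from $\S_Y\cap[0,\delta]$. If $\S_X\cap[0,J]=\{J\}$, put $a=J$. Then $\S_U\cap[0,J]=\{0\}$, because for $0<u\le J$ the first coordinate of $F(u,J)$ lies in $[0,J)$. So in that case the central part is contained in $\B$. In both cases
\[
\S_X\cap[0,\infty)=a+\Lambda_h^+,\qquad\S_Y\cap(-\infty,K]=\Lambda_h\cap(-\infty,K-a],
\]
with $J-a,\delta\in\Lambda_h$, and $\S_U\cap(-\infty,J]=\Lambda_h\cap(-\infty,J-a]$.

If $T_3\le0$ on the frame, these are the whole supports. Then $a<J$, as the frame is not contained in $\B$, and we have (i).

Otherwise (A$'$) holds. The inverted form of \eqref{cornersupp} then holds with some mesh $h'$, and with $t'=0$ by the argument above. It gives
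\[
\S_X\cap(-\infty,0]=-\Lambda_{h'}^+,\qquad\S_Y\cap[J,\infty)=J+\Lambda_{h'}^+ .
\]
The first equality shows that $a=0$. Comparing the two descriptions of $\S_Y$ on $[J,K]$ gives $h'=h$. Since $\S_V=\S_X$ and $\S_U=\S_Y$, we have (ii).
\end{proof}

\subsection{Completion of the proof and matching of parameters}\label{sec:end}

Take a non-trivial solution, with laws $\mu_W$, and the frame formed by its supports. If this frame lies in the centre or in a corner, the theorem follows from Propositions \ref{centre} and \ref{corner}. Otherwise (A) or (A$'$) holds by Lemma \ref{dich}, and by inversion we may assume (A). So the supports are given by Lemma \ref{supports}. In its case (ii) put $a=0$.

Condition on $\B$. By Proposition \ref{corner} and \eqref{B}, there are $\lambda,\theta$ such that, up to constant factors, the densities are
\begin{equation}\label{dens}
e^{-\lambda y^+-\theta y^-}\ \text{ for }Y\le\gamma,\qquad e^{-\lambda v-\theta(v-K)^+}\ \text{ for }V\ge J^+,\qquad e^{\theta u}\ \text{ for }U\le-J^-.
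\end{equation}

If $J>0$, condition on the centre. By Proposition \ref{centre}, the densities of $Y$ on $[0,K-a]$ and of $V$ on $[a,K]$ are proportional to some $e^{-\lambda'w}$, possibly times the factor \eqref{par}. Compare with \eqref{dens} for $Y$ on $[0,\delta]$. When the parity factor is allowed, this interval contains at least three lattice points. Hence $\epsilon=0$ and $\lambda'=\lambda$.

In case (ii), condition also on $\B'$. For some $\lambda''$ and $\sigma$, the densities are proportional to
\[
e^{-\lambda''y-\sigma(y-K)^+}\ \text{ for }Y\ge J^+,\qquad e^{-\lambda''v^+-\sigma v^-}\ \text{ for }V\le\gamma.
\]
The law of $Y$ on $[J^+,K]$ is already known, so $\lambda''=\lambda$.

For each of $Y$ and $V$, these intervals cover the support, and consecutive ones overlap in sets of positive mass. So $\mu_Y$ and $\mu_V$ have densities proportional to $f_Y$ and $f_V$, with
\[
\chi_1(w)=e^{-\lambda w^+},\qquad\chi_2(w)=e^{-\theta w^+},\qquad\chi_4\equiv1.
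\]
Here $\chi_3$ is the cut-off at $-a$ in case (i), and $\chi_3(w)=e^{-\sigma w^+}$ in case (ii).

It remains to find $\mu_X$. By \eqref{left}, the event $\{Y\le-J^-\}$ equals $\{U\le-J^--\kappa(V-J)\}$, and $V=X$ on it. Therefore
\[
\mu_X(dx)\,\P(Y\le-J^-)=\mu_V(dx)\,\P\bigl(U\le-J^--\kappa(x-J)\bigr).
\]
By \eqref{dens}, the last probability is proportional to
\[
e^{-\theta\kappa(x-J)}=\frac{\chi_2(x-J)}{\chi_2(x-K)}=\frac{f_X(x)}{f_V(x)}.
\]
Thus $\mu_X$ has density proportional to $f_X$, and Theorem \ref{direct} gives $\mu_U$. The solution is standard, of type (II) in case (i) and of type (I) in case (ii). \qed

\end{document}
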